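\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ch}{char}

\title{A Szemer\'edi--Trotter bound with constant below 2\\ over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that $n$ points and $m$ lines in the plane over a field of characteristic $p$ have at most
\[
(64/9)^{1/3}(mn)^{2/3}+m+n+mn/p
\]
incidences. The last term can be omitted in characteristic zero, or when $\min(m,n)\le p$. In particular, $N\le p$ points and $N$ lines in $\F_p^2$ have at most $1.923N^{4/3}+2N$ incidences. The best previous leading constant was $3$, due to Lewko. The bound is also new in the real plane, where it improves Ackerman's constant $2.44$. The coefficient $1$ of $mn/p$ is optimal; over general fields of characteristic $p$ the best previous coefficient was $2$.
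\end{abstract}

\section{Introduction}

Throughout, $P$ is a set of $n$ points and $L$ is a set of $m$ lines in the affine or projective plane over a field $k$. We write $I(P,L)$ for the number of pairs $(z,\ell)\in P\times L$ with $z\in\ell$.

\subsection{Previous results}

Let $k=\F_p$ and $m,n\le N<p$. Following Bourgain, Katz and Tao \cite{BKT} and Helfgott and Rudnev \cite{HR}, Jones \cite{Jones} proved that $I(P,L)\ll N^{3/2-1/806+o(1)}$. He later replaced $806$ by $662$ \cite{Jones2}, and Stevens and de Zeeuw \cite{SdZ} obtained $O(N^{22/15})$. In 2026, Lewko \cite{Lewko} and, independently, Miao and Xie \cite{MX} reached the exponent $4/3$ of the Szemer\'edi--Trotter theorem \cite{ST}. This exponent is optimal, so what remains to be improved in Jones's theorem is the constant. To our knowledge, the best previous bounds are as follows.

\begin{itemize}
\item Lewko \cite[Theorem 1]{Lewko} proved that in characteristic $p$
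\begin{equation}\label{eq:lewko}
I(P,L)\le 3(mn)^{2/3}+m+n+2mn/p .
\end{equation}
He showed that the last term can be omitted in characteristic zero or when $mn\le p^3$, and can be replaced by $mn/p$ when $k=\F_p$.

\item Yu \cite{Yu} proved that $I(P,L)\ll (mn)^{2/3}+m+(q/p)n+mn/q$ when $n\le m$, where $q$ is the power of $p$ with $(q/p)^2\le m<q^2$. He also made the argument of Miao and Xie explicit: if $r\ge\max(2,12n/p)$, then at most $16n^2/r^3+44n/r$ lines contain $r$ or more points of $P$.

\item Over $\mathbb R$, Sz\'ekely's crossing-number argument \cite{Sz} gives smaller leading constants: $2.5$ by Pach, Radoi\v{c}i\'c, Tardos and T\'oth \cite{PRTT}, and $2.44$ by Ackerman \cite{Ack}. The later crossing-lemma constant $1/27.48$ of B\"ungener and Kaufmann \cite{BK} corresponds in that argument to about $2.40$.
\end{itemize}

The best known constructions are integer grids, with leading constant about $1.27$; see Balko, Sheffer and Tang \cite{BST}.

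\subsection{New results}

Put
\[
\kappa=(64/9)^{1/3}<1.923 .
\]

\begin{theorem}\label{thm:main}
Let $P$ be a set of $n$ points and $L$ a set of $m$ lines in the plane over a field $k$.
\begin{enumerate}
\item[(a)] If $\ch k=0$, or if $\ch k=p\ge\min(m,n)$, then
\[
I(P,L)\le\kappa(mn)^{2/3}+m+n .
\]
\item[(b)] If $\ch k=p>0$, then
\[
I(P,L)\le\kappa(mn)^{2/3}+m+n+\frac{mn}{p}.
\]
\item[(c)] More generally, if $\ch k=p>0$, then for every $q\in\{p,p^2,p^3,\dots\}$,
\[
I(P,L)\le\kappa(mn)^{2/3}+\frac{4q/p-1}{3}\,m+n+\frac{mn}{q}.
\]
\end{enumerate}
\end{theorem}

In the setting of Jones's theorem, part (a) gives
\[
I(P,L)\le 1.923\,N^{4/3}+2N .
\]
Theorem \ref{thm:main} improves every version of \eqref{eq:lewko} listed above, for all $m,n\ge1$. (When $mn\le p^3$, use $mn/p\le(mn)^{2/3}$ and $\kappa+1<3$.) Part (a) also improves the constant in the classical theorem over $\mathbb R$. Part (c), with $m$ and $n$ exchanged by duality, gives Yu's bound with explicit constants.

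The coefficient $1$ of $mn/q$ cannot be lowered, as the following consequence shows.

\begin{corollary}\label{cor:exact}
Let $k$ be any field of characteristic $p$ containing $\F_q$. Let $I_k(N)$ be the maximum number of incidences between $N$ points and $N$ lines in $k^2$. For $N\le q^2$,
\[
\frac{N^2}{q}\le I_k(N)\le\frac{N^2}{q}+\kappa N^{4/3}+\frac{2q}{p}N .
\]
Hence $I_k(N)=(1+o(1))N^2/q$ whenever $N\le q^2$ and $N/\max(q^{3/2},q^2/p)\to\infty$.
\end{corollary}

For $k=\F_q$ this asymptotic formula follows from Vinh's spectral bound \cite{Vinh}. The new point is that it holds over every extension of $\F_q$, where \cite{Lewko,Yu} determine $I_k(N)$ only up to a constant factor.

For rich lines, the leading constant $16$ drops to $64/9$ when $r$ is large compared with $1+n/p$.

\begin{corollary}\label{cor:rich}
Put $r_*=r-1-n/p$ in characteristic $p$, and $r_*=r-1$ in characteristic zero. If $r_*>0$, the number of lines containing at least $r$ points of $P$ is at most
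\[
\frac{64}{9}\cdot\frac{n^2}{r_*^3}+\frac{3n}{r_*}.
\]
\end{corollary}

All these results come from one inequality. Call a real number $\eta$ \emph{admissible for $n$} if
\begin{itemize}
\item $\ch k=0$ and $\eta\ge1$, or
\item $\ch k=p>0$ and $\eta\ge\max(q/p,\,n/q)$ for some $q\in\{p,p^2,\dots\}$.
\end{itemize}
In both cases $\eta\ge1$. For any line $\ell$, write $r_\ell=|P\cap\ell|$.

\begin{theorem}\label{thm:cubic}
Let $m,n\ge1$, let $\eta$ be admissible for $n$, and let $\sigma,d>0$ be real numbers with
\[
d(4\sigma+\eta)\ge2n .
\]
Suppose that every point of $P$ lies on at least $1+m/d$ lines of $L$. Then, with $s=\sigma+\eta$,
\begin{equation}\label{eq:cubic}
\sum_{\ell:\ r_\ell>s}\frac{(r_\ell-s)^3}{r_\ell-1}\le\frac32\,nd .
\end{equation}
The sum is over all lines of the plane with $r_\ell>s$.
\end{theorem}

We do not determine the optimal leading constant in Theorem \ref{thm:main}. A gap remains between $1.27$ and $1.923$.

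\subsection{The method and its sources}

Let $t$ be an indeterminate slope and put $u=y-tx$. We show that polynomials of degree about $\mu s$ in $x$ and $\mu d$ in $u$ realize arbitrary Taylor expansions of order less than $\mu$ at all points of $P$, once $\mu$ is large. This gives a nonzero interpolation determinant, which is a polynomial in $t$ of degree at most about $\mu^3nd/4$. A line with $r>s$ points forces the determinant to vanish at the slope of that line, to order at least about $\mu^3(r-s)^3/(6(r-1))$. Comparing the degree with the number of zeros gives \eqref{eq:cubic}.

The use of a slope variable with separate degree bounds comes from \cite{Lewko,MX}. Lemma \ref{lem:zero} below is a dual form, with multiplicities, of the B\'ezout step of Miao and Xie, and it uses Hasse derivatives as Yu \cite{Yu} does. Bounding multiplicities by differentiating a moving curve is an idea of Ein and Lazarsfeld \cite{EL} and Xu \cite{Xu}. The passage from such bounds to interpolation is Demailly's description of Seshadri constants by jets \cite{Dem}. The determinant comparison is in the spirit of Bombieri and Pila \cite{BP}. Letting the multiplicity grow in order to improve a constant is familiar from \cite{DKSS}. The main difference from \cite{Lewko,MX,Yu} is that we measure the cokernel of the whole interpolation map instead of studying one auxiliary polynomial.

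\section{Set-up}\label{sec:setup}

In Sections \ref{sec:setup}--\ref{sec:coker} we assume the hypotheses of Theorem \ref{thm:cubic}. Note that
\begin{equation}\label{eq:sd}
s>1\qquad\text{and}\qquad 2sd\ge\tfrac12(4\sigma+\eta)d\ge n .
\end{equation}
We write $a_+=\max(a,0)$.

Extending the field changes neither the hypotheses nor the conclusion, so assume that $k$ is algebraically closed. Let $L'$ be the finite set consisting of $L$ and all lines with $r_\ell\ge2$. Choose a line at infinity that is not in $L'$ and that avoids both $P$ and all intersection points of two lines of $L'$. On it, choose the vertical direction to be a point lying on no line of $L'$. In the resulting affine coordinates $x,y$ we have $P\subset k^2$, and \emph{the lines of $L'$ are nonvertical and have distinct slopes}.

Let $K=k(t)$ and $u=y-tx$, so that $K[x,y]=K[x,u]$. For a nonzero $G\in K[x,y]$, let $\deg G$ be its total degree in $x,y$. Let $\alpha(G)$ and $\delta(G)$ be its degrees in $x$ and in $u$ respectively, \emph{when $G$ is written in the variables $x,u$}. Then $\delta(G)$ is also the degree of $G$ in $y$ in the original variables. Put
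\[
M(G)=\sum_{z\in P}\mult_zG,
\]
where $\mult_zG$ is the lowest degree of a term in the Taylor expansion of $G$ at $z$. The quantities $\alpha$, $\delta$ and $M$ are additive under multiplication of polynomials.

We use the following standard facts, which hold in every characteristic.

\medskip\noindent
\textbf{B\'ezout's theorem} on $\PP^2$ and on $\PP^1\times\PP^1$ \cite[\S V.1]{Har}. If $G,H\in K[x,y]$ are nonzero and coprime, then
\begin{align}
\sum_{z\in P}\mult_zG\cdot\mult_zH&\le\deg G\cdot\deg H,\label{eq:bez1}\\
\sum_{z\in P}\mult_zG\cdot\mult_zH&\le\alpha(G)\delta(H)+\alpha(H)\delta(G).\label{eq:bez2}
\end{align}

\noindent
\textbf{The Nakai--Moishezon criterion} \cite[V.1.10]{Har}. A divisor $A$ on a smooth projective surface $X$ over an algebraically closed field is ample if $A^2>0$ and $A\cdot\Gamma>0$ for every irreducible curve $\Gamma\subset X$.

\medskip\noindent
\textbf{Serre vanishing} \cite[III.5.3]{Har}. If $A$ is ample on $X$, then $H^1(X,\OO_X(\mu A))=0$ for all sufficiently large $\mu$.

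\section{A multiplicity estimate}

\begin{lemma}\label{lem:zero}
Every nonzero $G\in K[x,y]$ satisfies
\begin{equation}\label{eq:zero}
M(G)\le s\,\delta(G)+d\,\alpha(G).
\end{equation}
\end{lemma}

\begin{proof}
By additivity we may assume that $G$ is irreducible in $K[x,y]$. By Gauss's lemma we may scale $G$ so that it is an irreducible element of $k[x,y,t]$. Abbreviate $\alpha(G),\delta(G),M(G)$ to $\alpha,\delta,M$, and put $v_z=\mult_zG$.

Let $e=\deg G$, and let $G_e(x,y)$ be the homogeneous part of $G$ of degree $e$ in $x,y$. Its coefficients lie in $k[t]$. When $G$ is written in the variables $x,u$, the coefficient of $x^e$ is $G_e(1,t)$.

\medskip\noindent
\emph{Case 1: $G_e(1,t)\ne0$.} Then $\alpha=e$. Since $G$ is irreducible, at most one line of $L$ has an equation dividing $G$. Let $H$ be the product of the equations of the other lines of $L$. Then $H$ is coprime to $G$, has degree at most $m$, and has multiplicity at least $m/d$ at each point of $P$. By \eqref{eq:bez1}, $(m/d)M\le em$. Thus $M\le d\alpha$.

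\medskip\noindent
\emph{Case 2: $G_e(1,t)=0$.} Since $t$ is transcendental over $k$, the polynomial $G$ must involve $t$. In characteristic zero put $Q=1$. In characteristic $p$, let $Q\in\{1,p,p^2,\dots\}$ be maximal such that $G\in k[x,y,t^Q]$, and let $q$ be as in the definition of admissibility. The polynomial $G_e(1,Y)\in k(t^Q)[Y]$ is nonzero, has degree at most $\delta$, and has $t$ as a root. Hence
\begin{equation}\label{eq:deltaQ}
\delta\ge[k(t):k(t^Q)]=Q .
\end{equation}

Suppose for a contradiction that $M>s\delta+d\alpha$. In particular $M>\eta\delta$. Put $\Sigma=\sum_{z\in P}v_z^2$. We have $\Sigma\ge M$ because the $v_z$ are integers, and $\Sigma\ge M^2/n$ by Cauchy--Schwarz. We claim that
\begin{equation}\label{eq:claim}
M(M-\eta\delta)\le2n\alpha\delta .
\end{equation}

\emph{Case 2a: $\ch k=0$, or $Q<q$.} Here $Q\le\eta$. Regard $G$ as a polynomial in $x$, $y$ and $\tau=t^Q$, and put $H=\partial G/\partial\tau$, with $x,y$ held fixed. By the choice of $Q$ we have $H\ne0$. Its degree in $t$ is smaller than that of $G$, so $G\nmid H$ in $k[x,y,t]$. By Gauss's lemma, $G$ and $H$ are coprime in $K[x,y]$.

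Each $z\in P$ has coordinates in $k$, so the Taylor coefficients of $H$ at $z$ are the $\tau$-derivatives of those of $G$. Hence $\mult_zH\ge v_z$.

To bound the degrees of $H$, write $G(x,y,t)=g(x,u,t)$, and let $\xi$ be a new indeterminate. Since $(t+\xi)^Q=\tau+\xi^Q$, the polynomial $H$ is the coefficient of $\xi^Q$ in
\[
G(x,y,t+\xi)=g(x,\,u-\xi x,\,t+\xi).
\]
On the right, each additional factor of $x$ comes with a factor of $\xi$. Therefore $\alpha(H)\le\alpha+Q$ and $\delta(H)\le\delta$. Now \eqref{eq:bez2} gives $\Sigma\le2\alpha\delta+\eta\delta$, and so
\[
2\alpha\delta\ \ge\ \Sigma-\eta\delta\ \ge\ \Sigma\Bigl(1-\frac{\eta\delta}{M}\Bigr)\ \ge\ \frac{M^2}{n}\Bigl(1-\frac{\eta\delta}{M}\Bigr).
\]
This is \eqref{eq:claim}.

\emph{Case 2b: $\ch k=p>0$ and $Q\ge q$.} By \eqref{eq:deltaQ} and admissibility, $\eta\delta\ge\eta q\ge n$. We have $G\in k[x,y,t^p]$. On the other hand, $G\notin k[x^p,y^p,t^p]$, because $k$ is perfect and an irreducible polynomial is not a $p$th power. Hence
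\[
G\notin K[x^p,y^p]=K[x^p,u^p].
\]
So one of the two partial derivatives of $G$ in the variables $x,u$ is nonzero; call it $H$. It has smaller total degree than $G$, so it is coprime to $G$. Moreover $\alpha(H)\le\alpha$, $\delta(H)\le\delta$ and $\mult_zH\ge v_z-1$. By \eqref{eq:bez2},
\[
2\alpha\delta\ \ge\ \Sigma-M\ \ge\ \frac{M(M-n)}{n}\ \ge\ \frac{M(M-\eta\delta)}{n}.
\]
This again gives \eqref{eq:claim}.

\medskip
Finally, our assumption $M>(\sigma+\eta)\delta+d\alpha$ gives
\begin{align*}
M(M-\eta\delta)&>(\sigma\delta+d\alpha)^2+\eta\delta(\sigma\delta+d\alpha)\\
&\ge4\sigma d\alpha\delta+\eta d\alpha\delta\ \ge\ 2n\alpha\delta,
\end{align*}
which contradicts \eqref{eq:claim}.
\end{proof}

\section{Interpolation}

For $z=(x_z,y_z)\in P$, let $\mathfrak m_z=(x-x_z,\,y-y_z)\subset K[x,y]$.

\begin{lemma}\label{lem:interp}
Let $s'>s$ and $d'>d$ be rational. There are arbitrarily large integers $\mu$ such that $S=\mu s'$ and $D=\mu d'$ are integers and the images of the monomials
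\[
x^au^b\qquad(0\le a\le S,\quad 0\le b\le D)
\]
span $\bigoplus_{z\in P}K[x,y]/\mathfrak m_z^\mu$ over $K$.
\end{lemma}

\begin{proof}
The rank of a matrix is unchanged by field extension, so it suffices to prove this over the algebraic closure $\overline K$.

First, \eqref{eq:zero} also holds for nonzero $G\in\overline K[x,y]$. Indeed, let $K'/K$ be a finite normal extension containing the coefficients of $G$. The product of the conjugates of $G$ under $\operatorname{Aut}(K'/K)$, raised to the inseparable degree of $K'/K$, lies in $K[x,y]$. Every conjugate has the same $\alpha$, $\delta$ and $M$ as $G$, because $x$, $u$ and the points of $P$ are defined over $K$. So Lemma \ref{lem:zero}, applied to this product, gives \eqref{eq:zero} for $G$.

Compactify the $(x,u)$-plane over $\overline K$ to $Y=\PP^1\times\PP^1$. Let $\pi:X\to Y$ be the blow-up of the $n$ points of $P$, with exceptional curves $E_z$. Let $F_x$ and $F_u$ be the pullbacks of the classes of $\{x=\text{const}\}$ and $\{u=\text{const}\}$. Then $F_x\cdot F_u=1$ and $E_z^2=-1$, and all other products of these classes are zero. Consider the $\mathbb Q$-divisor class
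\[
A=s'F_x+d'F_u-\sum_{z\in P}E_z .
\]
By \eqref{eq:sd}, $A^2=2s'd'-n>0$. An irreducible curve $\Gamma\subset X$ is of one of three types.
\begin{itemize}
\item If $\Gamma=E_z$, then $A\cdot\Gamma=1$.
\item If $\Gamma$ is $\{x=\infty\}$ or $\{u=\infty\}$, then $A\cdot\Gamma$ is $d'$ or $s'$.
\item Otherwise $\Gamma$ is the strict transform of the closure of $\{G=0\}$, for an irreducible $G\in\overline K[x,u]$. Its class is $\alpha(G)F_x+\delta(G)F_u-\sum_z(\mult_zG)E_z$. By \eqref{eq:zero},
\[
A\cdot\Gamma=s'\delta(G)+d'\alpha(G)-M(G)>0 .
\]
\end{itemize}
By the Nakai--Moishezon criterion, a positive integer multiple of $A$ is ample. By Serre vanishing, $H^1(X,\OO_X(\mu A))=0$ for all sufficiently large and divisible $\mu$.

Let $\mathcal I$ be the ideal sheaf of $P$ in $Y$. The pullback of a local function vanishes along $E_z$ to order equal to its multiplicity at $z$. Hence $\pi_*\OO_X(\mu A)=\mathcal I^\mu\otimes\OO_Y(S,D)$. By the Leray spectral sequence, $H^1$ of this sheaf injects into $H^1(X,\OO_X(\mu A))=0$. Therefore the restriction map
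\[
H^0\bigl(Y,\OO_Y(S,D)\bigr)\longrightarrow H^0\bigl(Y,\OO_Y(S,D)\otimes\OO_Y/\mathcal I^\mu\bigr)
\]
is surjective. Its source has the stated monomials as a basis, and its target is the stated direct sum with scalars extended to $\overline K$.
\end{proof}

\section{The cokernel of the interpolation map}\label{sec:coker}

Fix $s',d',\mu,S,D$ as in Lemma \ref{lem:interp}. Since $s'>1$, we have $S\ge\mu$. We now work over $k[t]$ instead of $K$. Put
\[
B=k[x,y,t]=k[x,u,t],\qquad V=\bigoplus_{a=0}^{S}x^a\,k[u,t]\subset B,\qquad J_z=B/(x-x_z,\,y-y_z)^\mu .
\]
Each $J_z$ is a free $k[t]$-module with basis $(x-x_z)^i(y-y_z)^j$ for $i+j<\mu$. So $\bigoplus_{z\in P}J_z$ is free of rank $R=n\binom{\mu+1}{2}$. Define the $k[t]$-modules
\[
C=\coker\Bigl(V\to\bigoplus_{z\in P}J_z\Bigr),\qquad
C_\ell=\coker\Bigl(V\to\bigoplus_{z\in P\cap\ell}J_z\Bigr).
\]
Each $C_\ell$ is a quotient of $C$.

\begin{lemma}\label{lem:upper}
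$\dim_kC\le DR/2$.
\end{lemma}

\begin{proof}
Let $W_b$ be the $K$-span of the images of the monomials $x^au^{b'}$, with $a\le S$ and $b'\le b$, in $\bigoplus_zK[x,y]/\mathfrak m_z^\mu$. Put $W_{-1}=0$ and $c_b=\dim_K(W_b/W_{b-1})$. By Lemma \ref{lem:interp}, $c_0+\dots+c_D=R$.

Multiplication by $u$ induces a surjection $W_b/W_{b-1}\to W_{b+1}/W_b$. Hence $c_0\ge c_1\ge\dots\ge c_D$, and Chebyshev's sum inequality gives
\[
\sum_{b=0}^{D}b\,c_b\le\frac{DR}{2}.
\]

Choose $R$ of the monomials whose images form a $K$-basis, with exactly $c_b$ of them having $u$-exponent $b$. The coordinates of $x^a(y-tx)^b$ in the above basis of $\bigoplus_zJ_z$ are polynomials in $t$ of degree at most $b$. So the chosen monomials give the columns of an $R\times R$ matrix over $k[t]$ whose determinant is nonzero and has degree at most $\sum_b b\,c_b$. By the Smith normal form, the $k$-dimension of the cokernel of this matrix is the degree of its determinant. The module $C$ is a quotient of that cokernel.
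\end{proof}

\begin{lemma}\label{lem:lower}
Let $\ell$ be the line $y=\lambda x+c$, and suppose that $r=r_\ell\ge2$. Then $C_\ell$ is annihilated by a power of $t-\lambda$, and
\[
\dim_kC_\ell\ge\frac{(r\mu-S-1)_+^3}{6(r-1)} .
\]
\end{lemma}

\begin{proof}
Put $y'=y-\lambda x-c$ and $t'=t-\lambda$. Then $y'-t'x=u-c$, so $V$ has the same description in the new variables. We may therefore assume that $\lambda=c=0$. Then $y_z=0$ for all $z\in P\cap\ell$.

Grade $B$ by giving $x$ weight $0$, and $y$ and $t$ weight $1$. Then $u=y-tx$ has weight $1$, so $V$ is graded. The ideals $(x-x_z,y)^\mu$ are homogeneous. Hence $C_\ell$ is graded. It is finite-dimensional by Lemma \ref{lem:upper}, and $t$ raises the weight, so a power of $t$ annihilates it.

Fix a weight $w\ge0$ and an integer $j$ with $0\le j\le\min(w+1,\mu)$. Consider the map on weight-$w$ parts
\begin{equation}\label{eq:graded}
V_w\longrightarrow\bigoplus_{z\in P\cap\ell}(J_z/y^jJ_z)_w .
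\end{equation}
Its cokernel is a quotient of $(C_\ell)_w$. The summand at $z$ has basis $(x-x_z)^ay^it^{w-i}$, with $0\le i<j$ and $0\le a<\mu-i$. So the target of \eqref{eq:graded} has dimension $\sum_{i=0}^{j-1}r(\mu-i)$.

The source has dimension $(S+1)(w+1)$. Since $y=u+tx$, it contains the linearly independent elements
\[
y^j\,x^au^bt^{w-j-b}\qquad(0\le a\le S-j,\quad 0\le b\le w-j),
\]
all of which map to zero. Thus the rank of \eqref{eq:graded} is at most
\[
(S+1)(w+1)-(S+1-j)(w+1-j)=\sum_{i=0}^{j-1}(S+w+1-2i).
\]
Writing $T=r\mu-S-1$, we obtain
\begin{equation}\label{eq:weight}
\dim_k(C_\ell)_w\ge\sum_{i=0}^{j-1}\bigl(T-w-(r-2)i\bigr).
\end{equation}

Since $r\ge2$, the indices $i\in\{0,\dots,w\}$ for which $T-w-(r-2)i>0$ form an initial segment. Each of them is less than $\mu$, because $S\ge\mu$ gives
\[
(r-1)i\le w+(r-2)i<T<(r-1)\mu .
\]
So in \eqref{eq:weight} we may take $j$ to be the number of these indices. Summing over $w$ and substituting $w=i+v$, we get
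\[
\dim_kC_\ell\ge\sum_{i,v\ge0}\bigl(T-v-(r-1)i\bigr)_+
\ge\int_0^\infty\!\!\int_0^\infty\bigl(T-v-(r-1)i\bigr)_+\,dv\,di=\frac{T_+^3}{6(r-1)} .
\]
The second inequality holds because the integrand is nonincreasing in each variable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cubic}]
The finite-dimensional $k[t]$-module $C$ is the direct sum of its $(t-\lambda)$-primary parts, for $\lambda\in k$. If $\ell$ has slope $\lambda$ and $r_\ell\ge2$, then by Lemma \ref{lem:lower} the module $C_\ell$ is a quotient of the $(t-\lambda)$-primary part. These lines have distinct slopes, so $\sum_{\ell:\,r_\ell\ge2}\dim_kC_\ell\le\dim_kC$. Lemmas \ref{lem:upper} and \ref{lem:lower} now give
\[
\sum_{\ell:\ r_\ell\ge2}\frac{\bigl(\mu(r_\ell-s')-1\bigr)_+^3}{6(r_\ell-1)}\le\frac{nd'\mu^2(\mu+1)}{4}.
\]
Multiply by $6/\mu^3$ and let $\mu\to\infty$ through the values supplied by Lemma \ref{lem:interp}. Then let $s'\downarrow s$ and $d'\downarrow d$. The sum is finite and $s>1$, so we obtain \eqref{eq:cubic}.
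\end{proof}

\section{The incidence bounds}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (b) is the case $q=p$ of part (c). In part (a) with $\ch k=p>0$, we may assume by projective duality that $n\le p$. Put
\[
(h,\theta)=(1,0)\ \text{ in part (a)},\qquad(h,\theta)=(q/p,\,1/q)\ \text{ in part (c)}.
\]
In both cases $h+\theta n'$ is admissible for $n'$, for every $n'\le n$. With $L$ fixed, we must prove that $I(P,L)\le\Phi(n)$, where
\[
\Phi(n)=\kappa(mn)^{2/3}+\frac{4h-1}{3}\,m+n+\theta mn .
\]

Suppose this fails. Replace $P$ by a smallest subset for which it fails, and let $n$ now denote the size of that subset. Then $m,n\ge1$. Put
\[
\rho=\kappa\,n^{2/3}m^{-1/3},\qquad\nu=\theta n,
\]
and choose
\[
\sigma=\frac{\rho}{4},\qquad\eta=h+\nu,\qquad s=\sigma+\eta,\qquad d=\frac{2n}{\rho+\nu}.
\]
Then $\eta$ is admissible for $n$, and $d(4\sigma+\eta)\ge2n$. By minimality, the number of lines of $L$ through any point of $P$ exceeds
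\[
\Phi(n)-\Phi(n-1)\ \ge\ 1+\Bigl(\frac23\rho+\nu\Bigr)\frac mn\ \ge\ 1+\frac md .
\]
Here we used $n^{2/3}-(n-1)^{2/3}\ge\frac23n^{-1/3}$. So Theorem \ref{thm:cubic} applies.

Define $f(r)=(r-s)^3/(r-1)$ for $r\ge s$, and $f(r)=0$ for $r<s$. Theorem \ref{thm:cubic} gives
\begin{equation}\label{eq:upper}
\sum_{\ell\in L}f(r_\ell)\le\frac32\,nd=\frac{3n^2}{\rho+\nu}.
\end{equation}
We have $f(s)=f'(s)=0$, and $f''(r)=2-2(s-1)^3/(r-1)^3>0$ for $r>s$. So $f$ is convex on $\mathbb R$ and strictly increasing on $[s,\infty)$.

Since $I(P,L)>\Phi(n)$, the average of $r_\ell$ over $\ell\in L$ exceeds
\[
r_0=\rho+\frac{4h-1}{3}+\nu .
\]
Put $\varepsilon=4(h-1)/(9\rho)\ge0$. Then
\[
r_0-s=\frac34\rho(1+\varepsilon)>0,\qquad r_0-1=\rho+\nu+3\varepsilon\rho\le(\rho+\nu)(1+\varepsilon)^3 .
\]
By Jensen's inequality and the identity $m\rho^3=\frac{64}{9}n^2$,
\[
\sum_{\ell\in L}f(r_\ell)>m\,f(r_0)\ge\frac{27}{64}\cdot\frac{m\rho^3}{\rho+\nu}=\frac{3n^2}{\rho+\nu}.
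\]
This contradicts \eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exact}]
The upper bound follows from Theorem \ref{thm:main}(c), since $1+(4q/p-1)/3\le2q/p$. For the lower bound, take any $N$ points of $\F_q^2$ and a uniformly random set of $N$ of its $q^2$ nonvertical lines. Each point lies on $q$ nonvertical lines, so the expected number of incidences is $N^2/q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rich}]
Let $m$ be the number of lines in question, which is finite because $r>1$. By Theorem \ref{thm:main} and the weighted AM--GM inequality,
\[
mr_*\le\kappa(mn)^{2/3}+n=(mr_*)^{2/3}\Bigl(\frac{\kappa^3n^2}{r_*^2}\Bigr)^{1/3}+n\le\frac23\,mr_*+\frac{\kappa^3n^2}{3r_*^2}+n .
\]
Rearranging gives $m\le\kappa^3n^2/r_*^3+3n/r_*$.
\end{proof}

\end{document}
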